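\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\law}{law}

\begin{document}

\title[Sharp two-weight inequalities]{Sharp two-weight inequalities for fractional\\ maximal operators on trees and on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nuelos and Os\k{e}kowski bounded the $L^p(v)\to L^q(u)$ norm of the fractional maximal operator on a tree by $C_{p,q}$ times Sawyer's testing constant, where $C_{p,q}$ comes from Bliss' inequality. They left open whether this is optimal for $\alpha<1/p-1/q$. We show that it is optimal for every $\alpha$, on every fixed tree for which the testing condition can be satisfied. We then treat the maximal operator over all cubes in $\R^d$ and obtain bounds depending on $d$ and $\alpha$ only through $\gamma=d-\alpha$. For $\gamma\leq 1$ the best such constant equals $2^{\gamma/p}C_{p,q}$. For $\gamma\geq 1$ its exact order is $2^{\gamma/p}$ if $p<q$, and $(\gamma 2^\gamma)^{1/p}$ if $p=q$.
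\end{abstract}

\maketitle

\section{Introduction}

The question behind this paper is by how much the two-weight norm of a fractional maximal operator can exceed its testing constant. We begin with the notation. All cubes in $\R^d$ are closed and axis-parallel, and $\ell(Q)$ is the side length of $Q$. For $0\leq\alpha<d$, put $\gamma=d-\alpha$ and
$$ \M^\alpha\varphi(x)=\sup_{Q\ni x}\ \ell(Q)^{-\gamma}\int_Q|\varphi|.$$
The same formula defines $\M^\alpha$ on measures. A weight is a positive, locally integrable function, which we identify with the measure it induces.

Let $1<p\leq q<\infty$ and $p'=p/(p-1)$. We say that a pair $(u,v)$ of weights satisfies the testing condition with constant $L$ if $\sigma=v^{1-p'}$ is also a weight and
\begin{equation}\label{testing}
 \left(\int_Q\big(\M^\alpha(\sigma\chi_Q)\big)^q\dd u\right)^{1/q}\leq L\,\sigma(Q)^{1/p}\qquad\mbox{for all }Q.
\end{equation}
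Sawyer \cite{Sa} proved that this condition characterizes the boundedness of $\M^\alpha$ from $L^p(v)$ to $L^q(u)$. The norm is comparable to the least $L$ (see Moen \cite{Mo}), with a constant which is allowed to depend on the dimension. More precise information is available in the following model, which includes the dyadic maximal operators.

\begin{dfn}
A tree on a probability space $(X,\mu)$ is a family $\T=\bigcup_{n\geq0}\T^n$, where $\T^0=\{X\}$, each $\T^n$ is a finite partition of $X$ into sets of positive measure, and each $Q\in\T^n$ is the union of at least two elements of $\T^{n+1}$, called its children.
\end{dfn}

For $0\leq\alpha<1$, the associated maximal operator is
$$ \M^\alpha_\T\varphi(x)=\sup_{x\in Q\in\T}\ \mu(Q)^{\alpha-1}\int_Q|\varphi|\dd\mu.$$
Here weights are positive integrable functions, and in \eqref{testing} one uses $\M^\alpha_\T$ and $Q\in\T$. Set $C_{p,p}=p'$ and, for $p<q$,
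$$ C_{p,q}=(p-1)^{-1/q}\left[\frac{\Gamma(pq/(q-p))}{\Gamma(q/(q-p))\,\Gamma(p(q-1)/(q-p))}\right]^{1/p-1/q}.$$
Ba\~nuelos and Os\k{e}kowski \cite{BO} showed that on any tree the testing condition implies
\begin{equation}\label{BO}
 \|\M^\alpha_\T\|_{L^p(v)\to L^q(u)}\leq C_{p,q}L.
\end{equation}
For $\alpha\geq1/p-1/q$ they proved that no smaller constant works for all trees at once, using trees which change with the required accuracy. They left the case $\alpha<1/p-1/q$ open. Our first result settles that case, and identifies the best constant on each individual tree. Write
$$ \mathfrak m(x)=\inf\{\mu(Q):x\in Q\in\T\}.$$

\begin{theorem}\label{trees}
Fix $1<p\leq q<\infty$, $0\leq\alpha<1$ and a triple $(X,\mu,\T)$.

\emph{(i)} If $\alpha\geq1/p-1/q$, or if $\mathfrak m>0$ almost surely, then $C_{p,q}$ is the best constant in \eqref{BO} for this triple. That is, for every $c<C_{p,q}$ there are weights $u,v$ satisfying the testing condition with $L=1$, such that $\|\M^\alpha_\T\|_{L^p(v)\to L^q(u)}>c$.

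\emph{(ii)} In the remaining case no pair of weights satisfies the testing condition.
\end{theorem}

Trees with $\mathfrak m>0$ exist: take the rationals of $[0,1)$, a measure charging every point, and the traces of the dyadic intervals. Hence \eqref{BO} is sharp for every $\alpha$. Part (i) also gives sharpness for the ordinary dyadic subcubes of $[0,1)^d$ with Lebesgue measure, whenever the inequality is not vacuous. Part (ii) is a slight extension of an observation in \cite{BO}. If $u$ and $\sigma$ are allowed to vanish, the proof gives sharpness on every tree and for every $\alpha$.

Our second result concerns the operator $\M^\alpha$ over all cubes, which motivated \cite{BO} but is not covered by \eqref{BO}. For $\gamma>0$, let $K_{p,q}(\gamma)\in[0,\infty]$ be the least constant such that
$$ \|\M^{\alpha}\|_{L^p(v)\to L^q(u)}\leq K_{p,q}(\gamma)\,L,\qquad \alpha=d-\gamma,$$
for every dimension $d\geq\gamma$ and every pair of weights on $\R^d$ satisfying \eqref{testing}. Throughout, the constants implicit in $\lesssim$ and $\asymp$ depend only on $p$ and $q$.

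\begin{theorem}\label{cubes}
Fix $1<p\leq q<\infty$.

\emph{(i)} If $d-1\leq\alpha<d$, then the testing condition implies
\begin{equation}\label{main}
 \|\M^{\alpha}\|_{L^p(v)\to L^q(u)}\leq 2^{(d-\alpha)/p}\,C_{p,q}L.
\end{equation}
This is the best dimension-free bound: $K_{p,q}(\gamma)=2^{\gamma/p}C_{p,q}$ for $0<\gamma\leq1$.

\emph{(ii)} For $\gamma\geq1$ we have $K_{p,q}(\gamma)\geq2^{\gamma/p}C_{p,q}$ and
\begin{equation}\label{order}
 K_{p,q}(\gamma)\asymp\begin{cases}2^{\gamma/p}&\mbox{if }p<q,\\ (\gamma2^\gamma)^{1/p}&\mbox{if }p=q.\end{cases}
\end{equation}
\end{theorem}

In particular, the formula in (i) does not extend to all $\gamma$ when $p=q$. We do not know the exact value of $K_{p,q}(\gamma)$ for $\gamma>1$, and we do not claim that \eqref{main} is optimal in a fixed dimension.

Let us comment on related results and on the methods. For $p=q$ and $\alpha=0$, the optimality of $p'$ on the dyadic tree is classical; see \cite{La} and the references there. Bliss' inequality \cite{Bl} is also known to give the best factor in the two-weight Hardy inequality; see \cite{Ka,LM}. As in \cite{BO}, the examples for Theorem \ref{trees} imitate that inequality along one branch of the tree. The new point is to place $u$ and $\sigma$ on different side branches, at widely separated generations. This removes the influence of $\alpha$ and $\mu$.

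For the upper bounds we use no Bellman functions. We start from the level set proof of the Carleson imbedding theorem (see, e.g., \cite{Tr}) and from the classical splitting of a chain of intervals into two disjoint subfamilies. These are applied to connected unions of cubes depending on two parameters, and a stopping rule reduces the resulting loss from $2^\gamma$ to $2^{\gamma/p}$. For $\gamma\geq1$ we use a selection of C\'ordoba--Fefferman type \cite{CF}, the absorption of small cubes in the spirit of Stein and Str\"omberg \cite{SS}, and doubling dilates, whose role in testing conditions was studied in \cite{CL,LS}. Abstract metric spaces were used to give lower bounds for maximal operators by Naor and Tao \cite{NT}, among others.

The next section collects the consequences of Bliss' inequality that we need, together with a perturbation lemma. Theorem \ref{trees} is proved in Section 3. Section 4 is devoted to Theorem \ref{cubes}: first the estimates, then the examples.

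\section{Bliss' inequality and a perturbation of weights}

From now on $r=q/p\geq1$ and $H\varphi(t)=\frac1t\int_0^t\varphi$. The inequality of Bliss \cite{Bl} (of Hardy, if $p=q$) states that for $\varphi\geq0$,
\begin{equation}\label{bliss}
 \int_0^\infty\big(H\varphi(t)\big)^q\dd(t^r)\leq C_{p,q}^q\left(\int_0^\infty\varphi^p\right)^r,
\end{equation}
and that the constant is optimal. We will use the optimality in a discrete form.

\begin{lemma}\label{discrete}
Let $c>0$ and $\theta>1$ satisfy $\theta c<C_{p,q}$. Then there are $n\geq 1$, a sequence $0=s_0<s_1<s_2<\ldots$ with $s_{k+1}=\theta s_k$ for $k\geq1$, and numbers $\varphi_1,\ldots,\varphi_n\geq0$ such that
\begin{equation}\label{disc}
 \sum_{k=1}^n\varphi_k^p(s_k-s_{k-1})\leq1\qquad\mbox{and}\qquad\sum_{k=1}^nF_k^q(s_k^r-s_{k-1}^r)>c^q,
\end{equation}
where $F_k=s_k^{-1}\sum_{j=1}^k\varphi_j(s_j-s_{j-1})$.
\end{lemma}
\begin{proof}
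Take $\varphi\geq0$ with $\int\varphi^p=1$ for which the left-hand side of \eqref{bliss} exceeds $(\theta c)^q$. If $s_1$ is small and then $n$ is large, the integral over $[s_1,s_n]$ still exceeds $(\theta c)^q$. Let $\varphi_k$ be the average of $\varphi$ over $[s_{k-1},s_k]$. The first estimate is Jensen's inequality. The second holds because $F_k=H\varphi(s_k)$, so $H\varphi\leq\theta F_k$ on $[s_{k-1},s_k]$ for $2\leq k\leq n$.
\end{proof}

In the rest of this section $\M$ is either $\M^\alpha$ or $\M^\alpha_\T$. For nonnegative (locally) integrable $\sigma$ and $u$, let $\cL(\sigma,u)$ be the least $L$ in \eqref{testing}, and let $\cN(\sigma,u)$ be the least constant in
$$ \|\M(f\sigma)\|_{L^q(u)}\leq\cN(\sigma,u)\|f\|_{L^p(\sigma)}.$$
Clearly $\cL\leq\cN$. If $\sigma=v^{1-p'}$ for a weight $v$, then $\cN(\sigma,u)=\|\M\|_{L^p(v)\to L^q(u)}$. Our examples will vanish on large sets, and the next lemma converts them into weights.

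\begin{lemma}\label{perturb}
Suppose that $u_0$, $\sigma_0$ and $\sigma_0^{1-p}$ are weights and $\cN(\sigma_0,u_0)<\infty$. Let $\sigma,u\geq 0$ be such that $\sigma/\sigma_0$ and $u/u_0$ are bounded and $\cN(\sigma,u)>c\,\cL(\sigma,u)$ for some $c>0$. Then there are weights $\tilde u,\tilde v$ satisfying the testing condition with $L=1$, for which $\|\M\|_{L^p(\tilde v)\to L^q(\tilde u)}>c$.
\end{lemma}
\begin{proof}
Replacing $(\sigma,u)$ by $(a\sigma,bu)$ multiplies both $\cL$ and $\cN$ by $a^{1/p'}b^{1/q}$. The quantity $\cN$ is nondecreasing in $u$. It is also nondecreasing in $\sigma$, since $\|f\sigma/\sigma'\|_{L^p(\sigma')}\leq\|f\|_{L^p(\sigma)}$ when $\sigma\leq\sigma'$. Hence $\cL(\sigma_0,u)$, $\cL(\sigma,u_0)$ and $\cL(\sigma_0,u_0)$ are finite. Put $\sigma_\e=\sigma+\e\sigma_0$ and $u_\e=u+\e u_0$. Since $\cL$ is subadditive in each variable,
$$ \cL(\sigma_\e,u_\e)\leq\cL(\sigma,u)+O(\e^{1/p'}+\e^{1/q})\qquad\mbox{as }\e\to0,$$
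while $\cN(\sigma_\e,u_\e)\geq\cN(\sigma,u)$. For small $\e$, take $\tilde v=\sigma_\e^{1-p}$, which is a weight because $\tilde v\leq(\e\sigma_0)^{1-p}$, and $\tilde u=\cL(\sigma_\e,u_\e)^{-q}u_\e$.
\end{proof}

\section{Proof of Theorem \ref{trees}}

\subsection{When the testing condition can hold}
The testing condition implies
$$ \mu(Q)^{\alpha+1/q-1/p}\left(\frac{\sigma(Q)}{\mu(Q)}\right)^{1/p'}\left(\frac{u(Q)}{\mu(Q)}\right)^{1/q}\leq L,\qquad Q\in\T.$$
Let $Q$ run through the decreasing sequence of elements of $\T$ containing $x$. By martingale convergence, for almost all $x$ the two averages tend to the conditional expectations of $\sigma$ and $u$ given the $\sigma$-algebra generated by $\T$. These are positive almost surely. If $\alpha<1/p-1/q$, it follows that $\mathfrak m>0$ almost surely. This proves (ii).

Now assume the hypothesis of (i). Put $\beta=\max\{r-1-\alpha q,0\}$, $\sigma_0=1$ and $u_0=\mathfrak m^\beta$, with $u_0=1$ if $\beta=0$. Then $u_0$ is a weight. On $Q\in\T$ we have $\M^\alpha_\T\chi_Q=\mu(Q)^\alpha$ and $\mathfrak m\leq\mu(Q)$, so
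$$ \int_Q(\M^\alpha_\T\chi_Q)^q\dd u_0\leq\mu(Q)^{\alpha q+\beta+1}\leq\mu(Q)^r.$$
By \eqref{BO}, $\cN(\sigma_0,u_0)<\infty$.

\subsection{Sharpness}
Fix $0<c<C_{p,q}$ and apply Lemma \ref{discrete} with some $\theta\in(1,C_{p,q}/c)$. Let $R_0=X$, let $R_{i+1}$ be a child of $R_i$ of the smallest measure, and let $S_i$ be another child of $R_i$. The sets $S_i$ are pairwise disjoint and $\mu(R_i)\leq2^{-i}$. Since $\alpha<1$, we can choose successively integers $0=i_n<i_{n-1}<\ldots<i_1$ such that, with $b_k=\mu(R_{i_k})^{\alpha-1}s_k$,
\begin{equation}\label{gaps}
 i_k\geq i_{k+1}+2\qquad\mbox{and}\qquad b_k\geq\mu(R_{i_{k+1}+1})^{\alpha-1}s_n\qquad\mbox{for }1\leq k<n.
\end{equation}
Set $A_k=S_{i_k+1}$, $B_k=S_{i_k}$ and
$$ \sigma=\sum_{k=1}^n\frac{s_k-s_{k-1}}{\mu(A_k)}\chi_{A_k},\qquad u=\sum_{k=1}^n\frac{s_k^r-s_{k-1}^r}{b_k^q\,u_0(B_k)}\,u_0\chi_{B_k}.$$
The set $R_{i_k}$ contains $A_j$ and $B_j$ for $j\leq k$ and is disjoint from them for $j>k$.

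\begin{lemma}
We have $\cL(\sigma,u)\leq1$.
\end{lemma}
\begin{proof}
First we check that $\M^\alpha_\T\sigma\leq b_k$ on $B_k$. An element of $\T$ which meets $B_k$ is either contained in $B_k$, where $\sigma=0$, or equal to $R_i$ with $i\leq i_k$. If $k=n$ or $i\geq i_{k+1}+2$, then $\sigma(R_i)=s_k$ and hence $\mu(R_i)^{\alpha-1}\sigma(R_i)\leq b_k$. For the remaining $i$, the same bound follows from $\sigma(R_i)\leq s_n$ and \eqref{gaps}.

Now let $Q\in\T$. If $Q$ is not one of the sets $R_i$, then it lies in a child of some $R_i$ other than $R_{i+1}$. One of the functions $\sigma$, $u$ then vanishes on $Q$, and \eqref{testing} is trivial. The same is true for $Q=R_i$ with $i>i_1$. Finally, let $Q=R_i$ with $i\leq i_1$, and let $k$ be the largest index with $i\leq i_k$. Then
$$ \int_Q\big(\M^\alpha_\T(\sigma\chi_Q)\big)^q\dd u\leq\sum_{j=1}^kb_j^q\,u(B_j)=s_k^r\leq\sigma(Q)^r.\qedhere$$
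\end{proof}

Take $f=\sum_k\varphi_k\chi_{A_k}$. Then $\|f\|_{L^p(\sigma)}\leq1$, and the set $R_{i_k}$ shows that $\M^\alpha_\T(f\sigma)\geq b_kF_k$ on $B_k$. By \eqref{disc}, $\cN(\sigma,u)>c$. Since $\sigma$ and $u/u_0$ are bounded, Lemma \ref{perturb} completes the proof of (i).

The construction of $\sigma$, $u$ and $f$ can be carried out with $u_0=1$ on any tree and for any $\alpha\in[0,1)$. This justifies the remark on vanishing weights made after the theorem.

\section{Proof of Theorem \ref{cubes}}

Distances and diameters in $\R^d$ refer to the maximum norm, and $B(y,h)$ is the cube with center $y$ and side $2h$. A set of diameter $h>0$ is contained in a cube of side $h$. In the first two subsections we assume \eqref{testing} with $L=1$, as we may after rescaling $u$. We fix $f\geq0$ with $\|f\|_{L^p(\sigma)}=1$ and write
$$ \nu=f\sigma,\qquad \tau(Q)=\ell(Q)^{-\gamma}\nu(Q),\qquad\langle f\rangle_{Q,\sigma}=\nu(Q)/\sigma(Q).$$
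The supremum defining $\M^\alpha\nu$ may be restricted to cubes with rational vertices.

\subsection{Proof of \eqref{main}}
Let $\gamma\leq1$. By monotone convergence and linearization, it suffices to show that
\begin{equation}\label{linear}
 \sum_{Q\in\cQ}\tau(Q)^q\,u(E(Q))\leq2^{\gamma r}C_{p,q}^q
\end{equation}
for any finite family $\cQ$ of cubes with $\nu(Q)>0$ and any pairwise disjoint measurable sets $E(Q)\subset Q$.

For $Q\in\cQ$ and $0<\lambda\leq\langle f\rangle_{Q,\sigma}$, consider the union of all $P\in\cQ$ such that
\begin{equation}\label{eligible}
 \langle f\rangle_{P,\sigma}\geq\lambda\qquad\mbox{and}\qquad\tau(P)\geq\tau(Q).
\end{equation}
Let $U(Q,\lambda)$ be the connected component of this union which contains $Q$. It decreases as $\lambda$ increases. For a fixed $\lambda$ the unions are ordered by inclusion, so any two of the sets $U(Q,\lambda)$ are nested or disjoint. The next lemma is the only place where $\gamma\leq1$ is used.

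\begin{lemma}\label{chain}
The set $U=U(Q,\lambda)$ has a measurable subset $G$ such that
$$ \nu(G)\geq\lambda\sigma(G)\qquad\mbox{and}\qquad\tau(Q)(\diam U)^\gamma\leq2^\gamma\nu(G).$$
\end{lemma}
\begin{proof}
Take two points of $U$ at distance $\diam U$. Join them by a chain $P_1,\ldots,P_n$ of cubes from $\cQ$ which lie in $U$ and satisfy \eqref{eligible}, with consecutive cubes intersecting and $n$ as small as possible. Then nonconsecutive cubes are disjoint and $\diam U\leq\sum\ell(P_i)$. Hence $\diam U\leq2\sum_{i\in I}\ell(P_i)$, where $I$ is either the set of odd or the set of even indices. Put $G=\bigcup_{i\in I}P_i$. The first estimate is clear, and
$$ \tau(Q)(\diam U)^\gamma\leq2^\gamma\sum_{i\in I}\tau(P_i)\ell(P_i)^\gamma=2^\gamma\nu(G).\qedhere$$
\end{proof}

For each of the finitely many sets $U=U(Q,\lambda)$, define
$$ D(U)=\min\big\{\ell(R)^{-\gamma}\sigma(R):R\mbox{ is a cube},\ U\subset R,\ \ell(R)=\diam U\big\}.$$
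The minimum exists by compactness. Every cube $R\supset U$ contains a cube of side $\diam U$ which contains $U$, as one sees coordinate by coordinate. Therefore
\begin{equation}\label{witness}
 \M^\alpha(\sigma\chi_R)\geq D(U)\quad\mbox{on }U,\qquad\mbox{for every cube }R\supset U.
\end{equation}
We now introduce the stopping rule. Let $\Lambda(Q)$ consist of the number $\langle f\rangle_{Q,\sigma}$ and of all $\lambda\in(0,\langle f\rangle_{Q,\sigma})$ for which $\lambda D(U(Q,\lambda))\geq\tau(Q)$. Put
$$ g(Q)=\inf\Lambda(Q),\qquad w(Q)=\tau(Q)/g(Q).$$
Here $g(Q)>0$, because $D$ takes finitely many values.

\begin{lemma}\label{stop}
If $0<\lambda<g(Q)$, then the following properties hold.

\smallskip
$1^\circ$ $\lambda D(U(Q,\lambda))<\tau(Q)$.

$2^\circ$ For every cube $R\supset U(Q,\lambda)$ we have $\M^\alpha(\sigma\chi_R)\geq w(Q)$ on $Q$.
\end{lemma}
\begin{proof}
Property $1^\circ$ says that $\lambda\notin\Lambda(Q)$. For $2^\circ$ it is enough to show that $\M^\alpha(\sigma\chi_R)\geq\tau(Q)/\lambda'$ on $Q$ for each $\lambda'\in\Lambda(Q)$. If $\lambda'=\langle f\rangle_{Q,\sigma}$, then $\tau(Q)/\lambda'=\ell(Q)^{-\gamma}\sigma(Q)$, and we use $Q\subset R$. Otherwise we apply \eqref{witness} to $U(Q,\lambda')$, which is contained in $U(Q,\lambda)$ since $\lambda'>\lambda$.
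\end{proof}

Fix $\lambda>0$ such that $g(Q)>\lambda$ for some $Q$. Let $U_i=U(Q_i,\lambda)$ be the distinct maximal sets among the $U(Q,\lambda)$ with $g(Q)>\lambda$. They are pairwise disjoint. Let $R_i$ be a cube attaining $D(U_i)$, let $G_i\subset U_i$ be given by Lemma \ref{chain}, and put $G=\bigcup G_i$. By $1^\circ$,
$$ \lambda\sigma(R_i)\leq\tau(Q_i)(\diam U_i)^\gamma\leq2^\gamma\nu(G_i).$$
Consequently, $2^\circ$, the testing condition and the inequality $r\geq1$ give
\begin{equation}\label{level}
 \sum_{Q:\,g(Q)>\lambda}w(Q)^qu(E(Q))\leq\sum_i\int_{R_i}\big(\M^\alpha(\sigma\chi_{R_i})\big)^q\dd u\leq\sum_i\sigma(R_i)^r\leq(2^\gamma t)^r,
\end{equation}
where $t=\nu(G)/\lambda$. Let $f^*$ be the nonincreasing rearrangement of $f$ with respect to $\sigma$, regarded as a function on $(0,\infty)$. Since $\sigma(G)\leq t$, we have $\int_0^tf^*\geq\nu(G)=\lambda t$. As $Hf^*$ is nonincreasing, this means that $t\leq t_\lambda$, where $t_\lambda$ is the length of the interval $\{Hf^*\geq\lambda\}$. Since $\tau=gw$, integrating \eqref{level} against $q\lambda^{q-1}\dd\lambda$ yields
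$$ \sum_{Q\in\cQ}\tau(Q)^qu(E(Q))\leq2^{\gamma r}\int_0^\infty q\lambda^{q-1}t_\lambda^r\dd\lambda=2^{\gamma r}\int_0^\infty(Hf^*)^q\dd(t^r).$$
Now \eqref{bliss} gives \eqref{linear}. \qed

\subsection{Proof of the upper bound in \eqref{order}}
Let $\gamma\geq1$. We may assume that $f$ is bounded and compactly supported, so that $0<\M^\alpha\nu<\infty$ almost everywhere. Enumerate the cubes with rational vertices. Let $E(Q)$ be the set of points $x$ for which $Q$ is the first cube containing $x$ with $\M^\alpha\nu(x)<2\tau(Q)$, and discard the cubes with $E(Q)=\emptyset$. Then
\begin{equation}\label{lin2}
 \int(\M^\alpha\nu)^q\dd u\leq2^q\sum_Q\tau(Q)^qu(E(Q)).
\end{equation}
If two of the remaining cubes $Q$ and $S$ intersect, they lie in a common cube of side $\ell(Q)+\ell(S)$. Evaluating $\M^\alpha\nu$ at a point of $E(Q)$, we get
\begin{equation}\label{sizes}
 \left(\frac{\ell(Q)}{\ell(Q)+\ell(S)}\right)^\gamma\leq\frac{2\nu(Q)}{\nu(S)}.
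\end{equation}

We attach two indices to each $Q$. Put $\kappa=2^{1/(2p')}$, and let $\kappa^jQ$ denote the concentric dilate of $Q$. The testing condition gives $\sigma(R)^{1/p'}u(R)^{1/q}\leq\ell(R)^\gamma$ for all cubes $R$, so $\sigma(\kappa^jQ)=O(2^{j\gamma/2})$ as $j\to\infty$. Hence there is a least $j=j(Q)\geq0$ with $\sigma(\kappa^{j+1}Q)\leq2^\gamma\sigma(\kappa^jQ)$. Writing $P_Q=\kappa^jQ$ and $h_Q=\ell(P_Q)$, we have
\begin{equation}\label{doubling}
 \sigma(P_Q)\geq2^{j\gamma}\sigma(Q),\qquad\sigma(\kappa P_Q)\leq2^\gamma\sigma(P_Q).
\end{equation}
For $i\geq1$, let $A_{Q,i}$ be the set of all $y\in Q$ such that $f(y)\geq\frac12\langle f\rangle_{Q,\sigma}$ and
\begin{equation}\label{indexi}
 2^{i-1}\sigma(P_Q)\leq\max\big\{\sigma(P_Q),\,2^{-\gamma}\sigma(B(y,h_Q))\big\}<2^i\sigma(P_Q).
\end{equation}
Since $\sum_i\nu(A_{Q,i})\geq\nu(Q)/2$, there is $i=i(Q)$ with $\nu(A_{Q,i})\geq\nu(Q)/(4i^2)$. For this $i$, put
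$$ A_Q=A_{Q,i},\quad a_Q=\nu(A_Q),\quad m_Q=2^{i-1}\sigma(P_Q),\quad c_Q=(h_Q^{-\gamma}m_Q)^qu(E(Q)).$$
Then
\begin{equation}\label{compare}
 \tau(Q)^qu(E(Q))\leq(4i^2\kappa^{j\gamma})^q\,c_Q\,(a_Q/m_Q)^q.
\end{equation}

Fix $i$, $j$ and a finite family $\cQ$ of cubes with these indices. Let $n$ be the least integer with $8i^22^{-n}\leq\big(\frac{\kappa-1}{\kappa+1}\big)^\gamma$, and set
$$ \Sigma=\sum_{k=0}^{n-1}2^{-k(r-1)},\qquad\theta=2^{i-2+j\gamma},\qquad V(\lambda)=\nu(\{f>\lambda\}).$$
Note that $1\leq \Sigma\lesssim1$ if $p<q$, and $1\leq\Sigma=n\lesssim\gamma i$ if $p=q$.

\begin{lemma}\label{weak}
For every $\lambda>0$,
$$ \sum_{Q\in\cQ:\,a_Q>\lambda m_Q}c_Q\leq5\,\Sigma\left(\frac{2^{\gamma+1}V(\theta\lambda)}{\lambda}\right)^r.$$
\end{lemma}
\begin{proof}
We keep only the cubes of $\cQ$ with $a_Q>\lambda m_Q$, and abbreviate $V=V(\theta\lambda)$. By \eqref{doubling}, on $A_Q$ we have $f\geq a_Q/(2\sigma(Q))>\theta\lambda$. Moreover, \eqref{doubling} and \eqref{indexi} give
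\begin{equation}\label{masses}
 \sigma(\kappa P_Q)\leq2^\gamma a_Q/\lambda,\qquad\sigma(B(y,h_Q))\leq2^{\gamma+1}a_Q/\lambda\quad\mbox{for }y\in A_Q.
\end{equation}
Say that a cube $R$ \emph{controls} $Q$ if $B(y,h_Q)\subset R$ for some $y\in A_Q$. In that case $Q\subset P_Q\subset B(y,h_Q)\subset R$, so \eqref{indexi} gives $\M^\alpha(\sigma\chi_R)\geq h_Q^{-\gamma}m_Q$ on $Q$. By the testing condition,
\begin{equation}\label{control}
 \sum_{Q:\,R\text{ controls }Q}c_Q\leq\sigma(R)^r.
\end{equation}
In particular, for any $y\in\R^d$ and $t>0$,
\begin{equation}\label{point}
 \sum_{Q:\,y\in A_Q,\ a_Q\leq t}c_Q\leq(2^{\gamma+1}t/\lambda)^r,
\end{equation}
because the largest of the cubes $B(y,h_Q)$ involved controls every $Q$ in the sum.

Go through the cubes in the order of nonincreasing $a_Q$. Let $D_Q$ be the part of $A_Q$ not covered by the sets $A_S$ of previously selected cubes $S$, and select $Q$ if $\nu(D_Q)\geq a_Q/2$. Below, $S$ always denotes a selected cube. The sets $D_S$ are disjoint, so $\sum_S\nu(D_S)\leq V$ and $\sum_Sa_S\leq2V$. Every $Q$, selected or not, satisfies
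\begin{equation}\label{half}
 \sum_{S:\,a_S\geq a_Q}\nu(A_Q\cap D_S)\geq a_Q/2.
\end{equation}

Call $Q$ \emph{small} if $A_Q$ meets some $D_S$ with $a_Q\leq2^{-n}a_S$. Then $2\nu(Q)/\nu(S)\leq8i^22^{-n}$, so \eqref{sizes} and the choice of $n$ give $2\ell(Q)\leq(\kappa-1)\ell(S)$. Since $Q$ and $S$ have the same index $j$, we get $2h_Q\leq(\kappa-1)h_S$. Thus $B(y,h_Q)\subset\kappa P_S$ for $y\in A_Q\cap D_S$, and $\kappa P_S$ controls $Q$. By \eqref{control} and \eqref{masses},
$$ \sum_{Q\text{ small}}c_Q\leq\sum_S(2^\gamma a_S/\lambda)^r\leq(2^{\gamma+1}V/\lambda)^r.$$
For the other cubes, \eqref{half} gives
$$ \sum_{Q\text{ not small}}c_Q\leq2\sum_S\int_{D_S}\ \sum_{\substack{Q:\,y\in A_Q\\ 2^{-n}a_S<a_Q\leq a_S}}\frac{c_Q}{a_Q}\dd\nu(y).$$
Split the inner sum into the ranges $2^{-k-1}a_S<a_Q\leq2^{-k}a_S$, $0\leq k<n$. By \eqref{point}, it is at most $2\Sigma(2^{\gamma+1}/\lambda)^ra_S^{r-1}$. Since $a_S\leq V$, the whole expression is at most $4\Sigma(2^{\gamma+1}V/\lambda)^r$. Adding the two bounds proves the lemma.
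\end{proof}

We have $\lambda^{p-1}V(\lambda)\leq1$ and $\int_0^\infty\lambda^{p-2}V(\lambda)\dd\lambda=1/(p-1)$. Since $q-r=r(p-1)=q/p'$, it follows that
$$ \int_0^\infty\lambda^{q-1}\left(\frac{V(\theta\lambda)}{\lambda}\right)^r\dd\lambda=\theta^{-q/p'}\int_0^\infty\big(\lambda^{p-1}V(\lambda)\big)^r\frac{\mathrm d\lambda}{\lambda}\leq\frac{\theta^{-q/p'}}{p-1}.$$
Combining this with Lemma \ref{weak} and \eqref{compare}, we obtain
$$ \sum_{Q\in\cQ}\tau(Q)^qu(E(Q))\lesssim2^{\gamma r}\,\Sigma\,i^{2q}\,2^{-iq/p'}\,2^{-j\gamma q/(2p')}.$$
The bound does not depend on the finite family $\cQ$, so it holds for the family of all cubes with indices $i,j$. Summing over $i\geq1$ and $j\geq0$, we see that the right-hand side of \eqref{lin2} is $\lesssim2^{\gamma r}$ if $p<q$, and $\lesssim\gamma2^\gamma$ if $p=q$. \qed

\subsection{Sharpness}
We show that $K_{p,q}(\gamma)\geq2^{\gamma/p}C_{p,q}$ for every $\gamma>0$. The idea is to spread $u$ over the vertices of high-dimensional boxes. A single vertex is joined to the relevant part of $\sigma$ by a cube of side about $t$. On the other hand, a cube containing a sizeable portion of the vertices must have $\sigma$-measure about $(2t)^\gamma$ or more.

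Fix $0<c<C_{p,q}$ and an integer $m\geq 1$ so large that $\theta=2^{\gamma/m}$ satisfies $\theta c<C_{p,q}$. Take $n$, $s_k$, $\varphi_k$ from Lemma \ref{discrete} and set
$$ t_k=s_k^{1/\gamma},\qquad\delta=(t_2-t_1)/2.$$
Then $t_{k+m}=2t_k$ and $t_{k+1}-t_k\geq2\delta$ for $k\geq1$. Let $N$ be a large integer, $\e=N^{-1/2}$ and $d=(n+m)N$. Below, $o(1)$ refers to $N\to\infty$ with all the previous parameters fixed. Split the coordinates into groups $G_1,\ldots,G_{n+m}$ of size $N$, and consider the following random vectors with independent coordinates.
\begin{itemize}
\item For $1\leq j\leq n+m$, the coordinates of $Y_j$ outside $G_j$ are zero. Those in $G_j$ take the values $t_j/2$, $-t_j/2$, $0$ with probabilities $\e$, $\e$, $1-2\e$.
\item For $1\leq k\leq n$, the coordinates of $X_k$ are symmetric. Their absolute value is $t_{k+1}/2$ in $G_1\cup\ldots\cup G_k$, and $t_{k+1}$ in the other groups.
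\end{itemize}
Define the finitely supported measures
$$ \eta=\sum_{j=1}^{n+m}(s_j-s_{j-1})\law(Y_j),\qquad\omega=2^{\gamma r}\sum_{k=1}^n(s_k^r-s_{k-1}^r)\law(X_k),$$
and let $\eta_z$, $\omega_z$ be their translates by $z\in\R^d$.

\begin{lemma}\label{atomic}
Uniformly in all cubes $R$ and all $z\in[-\delta,\delta]^d$,
$$ \int_R\big(\M^\alpha(\chi_R\eta)\big)^q\dd\omega_z\leq(1+o(1))\,\eta(R)^r.$$
\end{lemma}
\begin{proof}
If $\ell(P)<t_j$, then each edge of the cube $P$ misses one of the values $\pm t_j/2$, so $\Pro(Y_j\in P)\leq(1-\e)^N$. Hence $\eta(P)\leq\ell(P)^\gamma+o(1)$ for all cubes $P$. All coordinates of $X_k+z$ have absolute value at least $t_1/2$, while each $Y_j$ has a zero coordinate. So the supports of $\eta$ and $\omega_z$ are at distance at least $t_1/2$, and on the support of $\omega_z$,
\begin{equation}\label{twobounds}
 \M^\alpha(\chi_R\eta)\leq\min\big\{1+o(1),\ (t_1/2)^{-\gamma}\eta(R)\big\}.
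\end{equation}
The total mass of $\omega$ does not depend on $N$, and $q>r$. Thus the second bound gives the claim whenever $\eta(R)\leq s_*$, for some $s_*>0$ independent of $N$.

Suppose that $\eta(R)>s_*$ and write $R=I_1\times\ldots\times I_d$. If some $I_i$ missed $0$, we would have $\eta(R)\leq2\e s_{n+m}$. So for large $N$ every $I_i$ contains $0$. Let $k$ be the largest index with $\Pro(X_k+z\in R)>1/N$, and $k=0$ if there is none. Then
\begin{equation}\label{omega}
 \omega_z(R)\leq(2^\gamma s_k)^r+o(1).
\end{equation}
Assume $k\geq1$. Call a coordinate $i$ bad if $I_i$ misses one of the two possible values of the $i$-th coordinate of $X_k+z$. By independence, there are at most $\log_2N$ bad coordinates. If $j\leq k+m$ and $i\in G_j$ is not bad, then $I_i\supset[-t_j/2,t_j/2]$. Indeed, for $j\leq k$ we have $t_{k+1}/2-\delta\geq t_k/2\geq t_j/2$, and for $k<j\leq k+m$ we have $t_{k+1}-\delta\geq t_k\geq t_j/2$. Hence, for $j\leq k+m$, the vector $Y_j$ lies in $R$ as soon as its bad coordinates vanish. This has probability at least $1-2\e\log_2N$, and therefore
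$$ \eta(R)\geq(1-o(1))s_{k+m}=(1-o(1))2^\gamma s_k.$$
Together with \eqref{omega} and $\eta(R)>s_*$, this gives $\omega_z(R)\leq(1+o(1))\eta(R)^r$. For $k=0$ the same bound follows from \eqref{omega} and $\eta(R)>s_*$ alone. It remains to use the first bound in \eqref{twobounds}.
\end{proof}

Next we pass from measures to functions. Let $Z$ be uniformly distributed on $[-\delta/2,\delta/2]^d$ and independent of the above vectors. Put $\sigma=\E\eta_Z$ and $u=\E\omega_Z$. These measures have bounded, compactly supported densities. By translation invariance, Lemma \ref{atomic} holds for each pair $(\eta_z,\omega_{z'})$ with $z,z'\in[-\delta/2,\delta/2]^d$. Averaging over $z'$, we get it for $(\eta_z,u)$. Since $\M^\alpha(\sigma\chi_R)\leq\E\M^\alpha(\chi_R\eta_Z)$, the inequalities of Minkowski and Jensen give
$$ \left(\int_R\big(\M^\alpha(\sigma\chi_R)\big)^q\dd u\right)^{1/q}\leq(1+o(1))\,\E\big[\eta_Z(R)^{1/p}\big]\leq(1+o(1))\,\sigma(R)^{1/p}.$$
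That is, $\cL(\sigma,u)\leq1+o(1)$.

Let $\sigma_j$ be $s_j-s_{j-1}$ times the density of $Y_j+Z$, so that $\sigma=\sum_j\sigma_j$. Take $f=\sum_{j\leq n}\varphi_j\sigma_j/\sigma$ on $\{\sigma>0\}$. By Jensen's inequality and \eqref{disc}, $\|f\|_{L^p(\sigma)}\leq1$. Any value of $X_k$, together with all values of $Y_1,\ldots,Y_k$, lies in a cube of side $t_{k+1}$. Since $t_{k+1}+\delta\leq t_{k+2}$, we get
$$ \M^\alpha(f\sigma)(X_k+Z)\geq t_{k+2}^{-\gamma}\,s_kF_k=\theta^{-2}F_k.$$
By \eqref{disc}, $\cN(\sigma,u)\geq 2^{\gamma/p}\theta^{-2}c$.

Finally, let $\sigma_0(x)=u_0(x)=e^{-|x|}$. For large $N$ we have $d\geq p'\gamma$, so $\ell(Q)^{-\gamma}\sigma_0(Q)^{1/p'}$ is bounded over all cubes. By H\"older's inequality, $g\mapsto\M^\alpha(g\sigma_0)$ is bounded from $L^p(\sigma_0)$ to $L^\infty$, and hence $\cN(\sigma_0,u_0)<\infty$. Applying Lemma \ref{perturb} and letting $N\to\infty$, we obtain $K_{p,q}(\gamma)\geq2^{\gamma/p}\theta^{-2}c$. It remains to let $m\to\infty$ and then $c\to C_{p,q}$. \qed

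\subsection{The additional factor for $p=q$}
It remains to prove that $K_{p,p}(\gamma)\gtrsim(\gamma2^\gamma)^{1/p}$ for $\gamma\geq1$. Let $n=\lfloor\gamma/4\rfloor$ and let $N$ be large. Take a set $W$ of $2^nN$ points and halve it repeatedly. For $0\leq k\leq n$ this gives a partition of $W$ into $2^k$ blocks of equal size. To a block $S$ of the $k$-th partition we assign the number $\ell_S=2^{-k/\gamma}\in[2^{-1/4},1]$ and a set $W_S$ of $N$ new points.

Join two points of $W$ by an edge of length $\ell_S$, where $S$ is the smallest block containing both. Join each point of $W_S$ to each point of $S$ by an edge of length $\ell_S$. Let $\rho$ be the resulting path metric. Each edge is a shortest path, since any two edges have total length greater than $1$. The map $x\mapsto(\rho(x,y))_y$ embeds this metric space isometrically into $\R^d$, where $d$ is the number of points. We identify the space with its image and take $N$ so large that $d\geq\gamma$.

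Let $\eta$ be the uniform probability measure on $W$, so that $\eta(S)=\ell_S^\gamma$. Let $\omega$ distribute the mass $(2\ell_S)^\gamma$ uniformly over $W_S$, for each block $S$. The total mass of $\omega$ is $(n+1)2^\gamma$.

\begin{lemma}
We have $(\eta+\omega)(Q)\leq3\ell(Q)^\gamma+o(1)$ as $N\to\infty$, uniformly in all cubes $Q$.
\end{lemma}
\begin{proof}
If $Q$ contains at most one point of $W$, then $\eta(Q)\leq1/N$. Otherwise, let $S$ be the smallest block containing $Q\cap W$. Some two points of $Q\cap W$ are at distance $\ell_S$, so $\eta(Q)\leq\ell_S^\gamma\leq\ell(Q)^\gamma$.

The sets $W_S$ with at most one point in $Q$ contribute at most $(n+1)2^\gamma/N$ to $\omega(Q)$. Each of the other blocks satisfies $2\ell_S\leq\ell(Q)$, as distinct points of $W_S$ are at distance $2\ell_S$. If these blocks are nested, they contribute at most $2\ell(Q)^\gamma$, by summing a geometric series. If two of them, $S$ and $S'$, are disjoint, then every path from $W_S$ to $W_{S'}$ has at least three edges. In that case $\ell(Q)\geq3\cdot2^{-1/4}>2^{5/4}$, and $\omega(Q)\leq(n+1)2^\gamma\leq2^{5\gamma/4}\leq\ell(Q)^\gamma$.
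\end{proof}

Put $\delta=1/\gamma$ and fix $N$ so large that $(\eta+\omega)(Q)\leq4\ell(Q)^\gamma$ whenever $\ell(Q)\geq\delta$. Let $\tilde\eta$ and $\tilde\omega$ be the convolutions of $\eta$ and $\omega$ with the uniform distribution on $[-\delta/2,\delta/2]^d$. Their sum satisfies the same bound for $\ell(Q)\geq\delta$. Its density is at most $4\delta^{\gamma-d}$, so the bound also holds for smaller cubes. Let $w_0\leq1$ be a positive continuous function with $\int w_0\leq1$. Then $w_0(Q)\leq\min\{\ell(Q)^d,1\}\leq\ell(Q)^\gamma$. Introduce the weights
$$ u=\sigma=\tilde\eta+\tilde\omega+w_0,\qquad v=\sigma^{1-p}.$$
We have $\M^\alpha\sigma\leq5$, so \eqref{testing} holds with $q=p$ and $L=5$.

The function $f=\tilde\eta/\sigma$ is bounded by $1$, so $\int f^p\dd\sigma\leq\int\tilde\eta=1$. If $x\in W_S$, then $S\cup\{x\}$ has diameter $\ell_S$. Hence, on $B(x,\delta/2)$,
$$ \M^\alpha(f\sigma)\geq(\ell_S+\delta)^{-\gamma}\ell_S^\gamma\geq(1+2/\gamma)^{-\gamma}\geq e^{-2}.$$
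These cubes carry the measure $\tilde\omega\leq u$, whose mass is $(n+1)2^\gamma\geq\gamma2^\gamma/4$. Consequently,
$$ K_{p,p}(\gamma)\geq\frac1{5e^2}\left(\frac{\gamma2^\gamma}{4}\right)^{1/p},$$
and the proof of Theorem \ref{cubes} is complete. \qed

\end{document}
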